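\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Pid}{P_{\mathrm{id}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Invariant $G_2$-instantons on $\R^4\times S^3$]{Existence and classification of $\SU(2)^2$-invariant $G_2$-instantons on $\R^4\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\SU(2)^2$-invariant $G_2$-instantons with gauge group $\SU(2)$ for Alonso's coclosed $G_2$-structures on $\R^4\times S^3$. On every complete holonomy $G_2$ metric of the $\mathbb{B}_7$ family we classify those with bounded curvature, assuming no further symmetry. On the ALC members this produces a new arc of instantons joining two flat connections. For an arbitrary coclosed structure in Alonso's family we construct global irreducible instantons on both homogeneous bundles, and we show by an example that the arc need not exist. We also complete the classification in the $\SU(2)^3$-invariant case.
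\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a coclosed $G_2$-structure on a 7-manifold and let $\psi=*\varphi$. A connection $\theta$ is a \emph{$G_2$-instanton} when its curvature satisfies
\[
F_\theta\wedge\psi=0 .
\]
Donaldson and Thomas \cite{DT98} proposed to build invariants from the moduli spaces of this equation. Few of these spaces are understood, and much of what is known comes from cohomogeneity one manifolds, where invariant instantons solve ordinary differential equations.

The basic example is $M=\R^4\times S^3$ with an action of $\SU(2)^2$. It carries the Bryant--Salamon metric \cite{BS89} and the asymptotically locally conical (ALC) holonomy $G_2$ metrics of the $\mathbb{B}_7$ family \cite{BGGG01,Bog13,FHN21}. There are two homogeneous $\SU(2)$-bundles on $M$, called $P_1$ and $\Pid$. For the Bryant--Salamon metric, Clarke \cite{Cla14} found a family of instantons on $P_1$, and Lotay and Oliveira \cite{LO18} found one instanton on $\Pid$. Stein and Turner \cite{ST23} placed the latter in an arc, and classified the $\SU(2)^3$-invariant instantons with quadratic curvature decay. For the ALC metrics, the $\SU(2)^2\times\U(1)$-invariant instantons on $P_1$ with bounded curvature were classified in \cite{ST24}, extending \cite{LO18}. Existence on $\Pid$ is left open there.

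All these metrics belong to a family of coclosed $G_2$-structures found by Alonso \cite{Alo22}, which depends on three functions $A_1,A_2,A_3$ and a constant. When $A_1=A_2=A_3$, the main theorem of \cite{Alo23} gives a half-line of $\SU(2)^3$-invariant instantons on $P_1$ and an arc on $\Pid$. The arc is parametrised by $\gamma\in[-1,1]$, where $\gamma=b_0y_0$ in the notation of that paper. It remained to decide what happens for $|\gamma|>1$, and whether the local solutions found there for unequal $A_i$ extend to $M$. We take up both questions, together with the existence problem on $\Pid$ for the ALC metrics.

\subsection*{Layout and main results}
From now on a \emph{structure} is a member of Alonso's family, recalled in Section \ref{sec:prelim}. An \emph{instanton} is a smooth $\SU(2)^2$-invariant $G_2$-instanton with gauge group $\SU(2)$ on all of $M$, up to equivariant gauge transformations. Unlike in the papers above, the connection is not assumed to be diagonal.

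Section \ref{sec:local} describes all solutions near the singular orbit. On $\Pid$ they form a family $\theta(\gamma,S)$, where $\gamma\in\R$ and $S$ is a traceless symmetric $3\times3$ matrix. We write $\theta(\gamma,\sigma)$ when $S=\sigma\diag(2,-1,-1)$.

In Section \ref{sec:3} we turn Alonso's theorem into a classification. Both of its parameter ranges can be too small.

\begin{theorem}\label{thm:A}
Suppose $A_i=A$ and $B_i=B$ for all $i$. Let $h\sim t^2$ solve $\dot h=(1/A-A/B^2)h$, and put
\[
s_\infty=\int_0^\infty\frac hA\,dt,\qquad \mathcal I=\int_0^\infty\frac1{A^3B^2}\Big(\int_0^tA^3\Big)dt .
\]
The $\SU(2)^3$-invariant instantons on $P_1$ form an explicit family parametrised by $[-1/s_\infty,\infty)$. Those on $\Pid$ are the $\theta(\gamma,0)$ with $|\gamma|\le\gamma_*$, for some $\gamma_*\in[1,\infty)$. There is one with $|\gamma|>1$ and bounded coefficients if and only if $\mathcal I<\infty$.
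\end{theorem}

Section \ref{sec:U1} treats structures with only an extra $\U(1)$ symmetry, and contains our two main results.

\begin{theorem}\label{thm:B}
Suppose that $A_2=A_3$, $B_2=B_3$, and that $q=A_2^2/B_2^2$ satisfies
\begin{equation}\label{H}\tag{H}
\dot q<\frac{2A_2}{B_1B_2}(1-q)\qquad\text{for all }t>0 .
\end{equation}
Then there is a continuous even function $\sigma_*:[-1,1]\to\R$ such that each $\theta(\gamma,\sigma_*(\gamma))$ extends to an instanton on $\Pid$. It is irreducible for $|\gamma|<1$ and flat for $\gamma=\pm1$.
\end{theorem}

\begin{theorem}\label{thm:C}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every ALC member of the $\mathbb{B}_7$ family satisfies \eqref{H}. Its instantons on $\Pid$ with $\gamma\ne0$ are exactly the $\theta(\gamma,\sigma_*(\gamma))$ with $0<|\gamma|\le1$. Those with $\gamma=0$ and bounded curvature are exactly the $\theta(0,\sigma)$ with $\sigma\ge\sigma_*(0)$. All of these have $|F_\theta|=O(t^{-2})$. Every instanton on $P_1$ with bounded curvature is $\SU(2)^2\times\U(1)$-invariant, and so appears in \cite[Theorem A]{ST24}.
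\item For the Bryant--Salamon metric, up to the action of the third $\SU(2)$, the non-abelian instantons are the $\theta(\gamma,0)$ with $|\gamma|\le1$ (flat at the endpoints) and the explicit solutions \eqref{eq:top}.
\end{enumerate}
\end{theorem}

Thus on an ALC member the bounded curvature moduli space on $\Pid$ is an arc with a ray attached to its midpoint. Section \ref{sec:general} concerns arbitrary structures.

\begin{theorem}\label{thm:D}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every structure, the irreducible instantons form a set of topological dimension at least two on $P_1$, and at least one on $\Pid$.
\item For every $\delta\in(0,\frac12)$ there is a structure with $A_2=A_3$, $B_2=B_3$ that has no instanton on $\Pid$ with $\delta\le|\gamma|\le1-\delta$.
\end{enumerate}
\end{theorem}

So existence on both bundles needs no extra symmetry, but the arc needs some hypothesis such as \eqref{H}. We do not classify the instantons for arbitrary structures, nor those of unbounded curvature on the ALC metrics that lie on $P_1$ or have $\gamma=0$.

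The proofs rest on two observations. One is a monotonicity formula which forces instantons to inherit the $\U(1)$ symmetry. The other is a change of variables that makes the $\U(1)$-invariant equations cooperative and tridiagonal. Following sign patterns in such systems is an idea of Smillie \cite{Smi84}. Shooting and comparison arguments for invariant gauge fields were used earlier in \cite{Ste21,ST24}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The letters $c,C$ without subscripts denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Invariant coclosed structures on $\R^4\times S^3$}
We follow \cite{LO18,Alo22}. The group diagram of $M$ is $\SU(2)^2\supset\Delta\SU(2)\supset\{1\}$. Fix a basis of $\mathfrak{su}(2)$ with $[T_i,T_j]=2T_k$, and let $\eta_i^\pm$ be the coframe dual to $(T_i,\pm T_i)$.

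A structure is given by smooth functions $A_i,B_i$ of $t\in[0,\infty)$, positive for $t>0$. The $A_i$ are odd with $\dot A_i(0)=\frac12$. The $B_i$ are even, and $B_0:=B_i(0)>0$ and $\ddot B_i(0)$ do not depend on $i$. Put
\[
c_0=A_1A_2A_3,\qquad c_i=A_iB_jB_k,\qquad V_i=A_jB_jA_kB_k .
\]
The metric is $dt^2+4\sum\big(A_i^2(\eta_i^+)^2+B_i^2(\eta_i^-)^2\big)$, and $\psi=\frac12\omega^2-dt\wedge\Omega_2$ with
\[
\omega=4\sum A_iB_i\,\eta_i^-\wedge\eta_i^+,\qquad
\Omega_2=-8c_0\,\eta_1^+\wedge\eta_2^+\wedge\eta_3^++8\sum c_i\,\eta_i^+\wedge\eta_j^-\wedge\eta_k^- .
\]
The remaining requirement is $d\psi=0$, which reads
\begin{equation}\label{eq:coclosed}
\dot V_i=c_0-c_i+c_j+c_k .
\end{equation}
We let $h_i=t^2+O(t^4)$ be the even solution of $V_i\dot h_i=(c_i-c_0)h_i$.

When $A_2=A_3$ and $B_2=B_3$ we have $\dot V_2=c_0+c_1$ and $c_2/V_2=1/A_1$, and we write
\[
h=h_1,\qquad q=\frac{c_0}{c_1},\qquad\kappa=\frac{c_2}{V_1},\qquad
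x_*=1+\frac{A_1}2\Big(\frac{c_1-c_0}{V_2}-\frac{\dot q}{2q}\Big).
\]
Condition \eqref{H} says that $x_*>1$. Since $q(0)=0$, it implies $q<1$, so that $h$ is increasing.

Such a structure has \emph{linear growth} if $A_2,B_1,B_2\asymp t$ for $t\ge1$. In that case
\begin{equation}\label{eq:linear}
\kappa\asymp c_0/V_2\asymp c_1/V_2\asymp1/t\qquad(t\ge1).
\end{equation}
It is \emph{of ALC type} if in addition $A_1$ is bounded. Then $c_0/V_1$ and $c_1/V_1$ are $O(t^{-2})$, and $V_2/V_1=O(t^{-1})$.

\subsection{The holonomy $G_2$ metrics}
The $\mathbb{B}_7$ metrics have $A_2=A_3$ and $B_2=B_3$, and they solve
\begin{equation}\label{eq:B7}
\begin{aligned}
2\dot A_1&=\frac{A_1^2}{A_2^2}-\frac{A_1^2}{B_2^2},&
2\dot A_2&=\frac{B_1^2+B_2^2-A_2^2}{B_1B_2}-\frac{A_1}{A_2},\\
\dot B_1&=\frac{A_2^2+B_2^2-B_1^2}{A_2B_2},\quad&
2\dot B_2&=\frac{A_2^2+B_1^2-B_2^2}{A_2B_1}+\frac{A_1}{B_2}.
\end{aligned}
\end{equation}
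They have linear growth. On the ALC members $A_1$ tends to a positive constant, while the Bryant--Salamon metric has $A_1=A_2$ and $B_1=B_2$. See \cite{FHN21} and \cite[Section 2]{ST24}.

\begin{lemma}\label{lem:B7}
For these metrics $h=4A_1^2$ and $x_*=1+\frac14A_1^2(A_2^{-2}+B_2^{-2})$, so \eqref{H} holds. The function $x_*/h$ is decreasing. On the ALC members $1-q=O(t^{-c})$.
\end{lemma}

\begin{proof}
Put $\Sigma=A_2^{-2}+B_2^{-2}$ and $\Delta=A_2^{-2}-B_2^{-2}$. By \eqref{eq:B7},
\[
2\dot A_1/A_1=A_1\Delta=(c_1-c_0)/V_1,\qquad \dot q=2(c_0/V_2)(1-q)-qA_1\Sigma .
\]
This gives the formulae for $h$ and $x_*$, hence $\Delta>0$, and also the decay of $1-q$.

Next we check that $A_1\le A_2$. The functions $F=A_2B_2(A_2B_2-A_1B_1)$ and $G=A_2(A_2B_1-A_1B_2)$ vanish at $t=0$ and satisfy $\dot F=2B_2G/A_2$ and $\dot G=2F/(A_2B_2)$. On an ALC member they are positive for large $t$. So they have no common zero in $t>0$, the product $FG$ is strictly increasing, and both are positive for all $t>0$. Multiplying the two inequalities gives $A_1<A_2$.

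Finally, $\dot\Sigma=A_1\Sigma\Delta-\big(B_1^2\Sigma+(B_2^2-A_2^2)\Delta\big)/(A_2B_1B_2)$. Hence the derivative of $4x_*/h=A_1^{-2}+\Sigma/4$ is at most $-(\Delta/A_1)(1-A_1^2\Sigma/4)<0$.
\end{proof}

\section{Invariant $G_2$-instantons near the singular orbit}\label{sec:local}

\subsection{The equations}
Identify $\mathfrak{su}(2)$ with $\R^3$, so that $[u,v]=2u\times v$. In temporal gauge an invariant connection is $\theta=\sum a_i\otimes\eta_i^++b_i\otimes\eta_i^-$ with $a_i(t),b_i(t)\in\R^3$. By \cite[Lemma 3]{LO18} the instanton equations are
\begin{equation}\label{eq:main}
\begin{aligned}
V_i\dot a_i&=c_i(a_i-a_j\times a_k)-c_0(a_i-b_j\times b_k),\\
V_i\dot b_i&=-c_j(b_i-b_j\times a_k)-c_k(b_i-a_j\times b_k),
\end{aligned}
\end{equation}
together with
\begin{equation}\label{eq:constraint}
\textstyle\sum V_i\,a_i\times b_i=0 .
\end{equation}
By \eqref{eq:coclosed} and the Jacobi identity, the left side of \eqref{eq:constraint} is constant along solutions of \eqref{eq:main}. It therefore vanishes for every solution that is bounded near $t=0$.

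A solution is \emph{diagonal} if $a_i=x_iT_i$ and $b_i=y_iT_i$. It is \emph{global} if it exists for all $t$. When all $b_i$ vanish, the substitution $a_i=h_in_i$ gives
\begin{equation}\label{eq:nahm}
\dot n_i=-p_i\,n_j\times n_k,\qquad p_i=\frac{c_ih_jh_k}{V_ih_i}.
\end{equation}
The $p_i$ are smooth and odd, and positive for $t>0$.

\subsection{Extension to the singular orbit}
The bundles $P_1$ and $\Pid$ correspond to the trivial and the identity homomorphism $\Delta\SU(2)\to\SU(2)$. Let $X$ and $Y$ be the matrices with columns $a_i$ and $b_i$.

If $\theta$ is smooth, evaluating it along a horizontal lift of a normal geodesic shows that $X,Y$ are smooth up to $t=0$. By equivariance, $(X,Y)(0)=(0,0)$ on $P_1$. On $\Pid$ we get $(X,Y)(0)=(I,\gamma I)$ for some $\gamma\in\R$, and this fixes the gauge. Conversely, by \cite[Lemma 10]{LO18}, even functions $X,Y$ with these initial values define a smooth connection, provided that on $\Pid$ their $t^2$-coefficients are multiples of $I$.

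We use Malgrange's theorem in the form \cite[Theorem 4.7]{FH17}. Consider $t\dot z=M_{-1}(z)+tM_0(t,z)$ with $M_{-1},M_0$ smooth. If $M_{-1}(z_0)=0$ and $d_{z_0}M_{-1}$ has no positive integer eigenvalue, there is a unique smooth local solution with $z(0)=z_0$, and it depends continuously on such $z_0$. Parameters can be included as constant unknowns.

\begin{prop}\label{prop:local}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The smooth local solutions on $P_1$ are those with $Y=0$ and $a_i=h_in_i$, where $n$ solves \eqref{eq:nahm} with arbitrary $n_i(0)\in\R^3$.
\item The smooth local solutions on $\Pid$ form a continuous family $\theta(\gamma,S)$, with $\gamma\in\R$ and $S$ traceless symmetric, and
\begin{equation}\label{eq:taylor}
\begin{aligned}
X&=(1+\chi t^2)I+(K_1+S)t^4+O(t^6),\\
Y&=\gamma(1+2\chi t^2)I+(K_2-\gamma S/5)t^4+O(t^6).
\end{aligned}
\end{equation}
Here $\chi=(\gamma^2-1)/(8B_0^2)$, and the scalar matrix $K_1$ and diagonal matrix $K_2$ do not depend on $S$.
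\item Let $S$ be diagonal. As $\epsilon\to0$ and $\gamma'\to\gamma$, the solution $\theta(\gamma',\epsilon^{-4}S)$, as a function of $r=(t/\epsilon)^2$, converges to a solution of
\begin{equation}\label{eq:model}
rx_i'=x_i-x_jx_k,\qquad ry_i'=-2y_i+y_jx_k+x_jy_k
\end{equation}
with $x_i=1+S_{ii}r^2+O(r^3)$ and $y_i(0)=\gamma$. The convergence is uniform on compact subsets of the interval of existence of the limit.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $t\dot Y=(-4+O(t))Y$ as a linear system in $Y$, so a bounded $Y$ vanishes. Also $t\dot X=2X+O(t^2)$, so $X=O(t^2)$ and $n$ is smooth. Solutions of \eqref{eq:nahm} are even, which gives the converse.

(ii) Write \eqref{eq:main} as $t\frac d{dt}(X,Y)=\mathcal F(t,X,Y)$, with $\mathcal F$ smooth and even in $t$. The derivative of $\mathcal F(0,\cdot)$ at $(I,\gamma I)$ is
\[
L(H,K)=2\big(H+H^T-(\tr H)I,\ -2K-K^T+(\tr K)I+\gamma((\tr H)I-H^T)\big).
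\]
This map is block triangular. On scalar, skew and traceless symmetric matrices the first block has eigenvalues $-2,0,4$, and the second has $0,-2,-6$. So the Taylor coefficients of orders $1,2,3$ are determined, and substitution gives those in \eqref{eq:taylor}. Writing the remainder as $t^4z$, we obtain
\[
t\dot z=(L-4)z+k(\gamma)+t^2G(t,z,\gamma),
\]
where $G$ is smooth and even in $t$, and $k(\gamma)$ is a pair of diagonal matrices.

The first of these matrices is scalar. Indeed, if $A_i=\frac t2(1+e_it^2+\cdots)$, the parts that depend on $i$ are $-4\chi e_i$ from the $c_i$-term and $4\chi e_i$ from the $c_0$-term. So $(L-4)z+k=0$ is solvable, and its solutions are $(K_1+S,K_2-\gamma S/5)$. Malgrange's theorem now applies. The solutions are even by uniqueness, so they define smooth connections.

(iii) The rescaled solution solves the system with right side $\mathcal F(\epsilon t,X,Y)$ and has parameters $(\gamma',S)$. This system is smooth in $\epsilon$ and is \eqref{eq:model} at $\epsilon=0$. Repeat the argument for (ii) with $\epsilon$ as a parameter.
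\end{proof}

By uniqueness, $\theta(\gamma,S)$ is diagonal if $S$ is, and $Y\equiv0$ if $\gamma=0$. The symmetry $Y\mapsto-Y$ changes the sign of $\gamma$, so \emph{we assume $\gamma\ge0$ in all proofs}. The $\eta_j^-\wedge\eta_k^-$ component of the curvature is $2(b_j\times b_k-a_i)$. Hence $\theta(\gamma,S)$ is irreducible if $\gamma\ne\pm1$, and a solution on $P_1$ is irreducible if the $n_i(0)$ are linearly independent.

\section{$\SU(2)^3$-invariant instantons}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite[Proposition 5]{LO18}, $\SU(2)^3$-invariance means $X=xI$ and $Y=yI$. The equations become
\[
A\dot x=x(1-x)+q(y^2-x),\qquad A\dot y=2y(x-1).
\]
Put $s(t)=\int_0^th/A$. On $P_1$, Proposition \ref{prop:local} gives $y=0$ and $x=nh/(1+ns)$ with $n\in\R$. This is global exactly when $n\ge-1/s_\infty$.

On $\Pid$ the solutions with $\gamma\le1$ are global by \cite[Theorem 1.1]{Alo23}. Let $\gamma>1$ and $z=\sqrt y$, so that $x=1+A\dot z/z$. By \eqref{eq:coclosed} the system is equivalent to $\frac d{dt}(A^3B^2\dot z)=A^3(z^5-z)$, that is,
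\begin{equation}\label{eq:volterra}
\dot z=\frac1{A^3B^2}\int_0^tA^3(z^5-z),\qquad z(0)=\sqrt\gamma .
\end{equation}
So $z$ increases with $t$ and with $\gamma$, and the solution exists as long as $z$ is bounded. The values $\gamma\geq1$ that give global solutions therefore form an interval.

Fix $t_1>0$, and on $[t_1,t_1+1]$ use the variable $\rho$ with $d\rho=dt/(A^3B^2)$. If $z(t_1)\ge2$, then $z_{\rho\rho}\ge cz^5$ and $z_\rho\ge0$. Hence $z_\rho^2\ge c(z^6-z(t_1)^6)$, and $z$ survives for $\rho$-time at most $Cz(t_1)^{-2}$. So all global solutions satisfy one bound $z\le C(t_1)$ on $[0,t_1]$. It follows that the interval is bounded and, by continuous dependence, closed.

Let $\mathcal I(t)$ be the integral defining $\mathcal I$, taken over $[0,t]$. By \eqref{eq:volterra},
\[
(z(0)^5-z(0))\,\dot{\mathcal I}\le\dot z\le(z^5-z)\,\dot{\mathcal I}.
\]
If $\mathcal I=\infty$, then $z$ is unbounded. If $\mathcal I<\infty$, then $z$ is bounded as soon as $\int_{\sqrt\gamma}^\infty dz/(z^5-z)>\mathcal I$, which holds for $\gamma$ close to $1$.
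\end{proof}

\begin{ex}
If $A=1$ for large $t$, then $B$ grows exponentially, so $\mathcal I<\infty$ and $\gamma_*>1$. If $A=t$ for large $t$, then $q=3+O(t^{-3})$ and $h\asymp t^{-2}$, so $s_\infty<\infty$. The statement in \cite{Alo23} that the half-line $n\ge0$ contains all the $\SU(2)^3$-invariant instantons on $P_1$ thus needs the hypothesis $s_\infty=\infty$.
\end{ex}

\section{$\SU(2)^2\times\U(1)$-invariant structures}\label{sec:U1}

In this section $A_2=A_3$ and $B_2=B_3$. We call a solution \emph{symmetric} if it is diagonal with $x_2=x_3$ and $y_2=y_3$. These are the $\SU(2)^2\times\U(1)$-invariant solutions of \cite{LO18,ST24}. On $\Pid$ they are the $\theta(\gamma,\sigma)$.

\subsection{A monotonicity formula}
Consider any $\theta(\gamma,S)$ with $\gamma>0$. Put $\alpha=a_2+ia_3$, $\beta=b_2+ib_3$ and $w=(\alpha,\beta)$. Extend the dot and cross products bilinearly to $\C^3$, and let $\langle u,v\rangle=\operatorname{Re}(\bar u\cdot v)$. For $u\in\R^3$ the operator $J_uv=iu\times v$ is Hermitian, with eigenvalues $0,\pm|u|$. Write $Z=\bar\alpha\times\beta=Z_1+iZ_2$, so that $\langle\alpha,J_u\beta\rangle=u\cdot Z_2$. From \eqref{eq:main} and \eqref{eq:constraint},
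\begin{equation}\label{eq:complex}
\begin{aligned}
V_2\dot\alpha&=c_2(1-J_{a_1})\alpha-c_0(\alpha-J_{b_1}\beta),&\dot b_1&=\kappa(Z_2-2b_1),\\
V_2\dot\beta&=-c_2(1-J_{a_1})\beta-c_1(\beta-J_{b_1}\alpha),\quad&V_1\,b_1\times a_1&=V_2Z_1 .
\end{aligned}
\end{equation}
Let $\zeta=|b_1|$ and $e=b_1/\zeta$, and let $\perp$ denote the component orthogonal to $e$. Define
\[
Q=\tfrac12\langle\alpha,J_e\beta\rangle,\qquad D_\pm=V_2\langle\alpha,(J_e\pm1)\beta\rangle .
\]

\begin{lemma}\label{lem:mono}
The functions $\zeta$ and $Q$ stay positive, and
\begin{align}
\dot\zeta&=2\kappa(Q-\zeta),\label{eq:zeta}\\
\tfrac d{dt}(2V_2Q)&=\tfrac{\kappa V_2}\zeta|Z^\perp|^2+\zeta\big(c_1|\alpha^\perp|^2+c_0|\beta^\perp|^2\big),\label{eq:Q}\\
\dot D_\pm&=\tfrac{\kappa V_2}\zeta|Z^\perp|^2+\zeta c_1\langle\alpha,(J_e^2\pm J_e)\alpha\rangle+\zeta c_0\langle\beta,(J_e^2\pm J_e)\beta\rangle\ \ge0 .\label{eq:D}
\end{align}
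If $D_-\equiv0$, the solution is symmetric.
\end{lemma}

\begin{proof}
While $\zeta>0$, \eqref{eq:complex} gives \eqref{eq:zeta} and
\begin{equation}\label{eq:e}
\dot e=\kappa Z_2^\perp/\zeta,\qquad e\times a_1/A_1=\kappa Z_1/\zeta .
\end{equation}
In particular $Z_1\perp e$. Since $[J_u,J_a]v=-(u\times a)\times v$, for a constant vector $u$ we find
\[
\tfrac d{dt}\big(V_2\langle\alpha,J_u\beta\rangle\big)=c_2(u\times a_1)\cdot Z_1+c_1\langle J_u\alpha,J_{b_1}\alpha\rangle+c_0\langle J_{b_1}\beta,J_u\beta\rangle .
\]
Taking $u=e$ and adding $V_2\,\dot e\cdot Z_2$ gives \eqref{eq:Q}. Likewise $\frac d{dt}(V_2\langle\alpha,\beta\rangle)=c_1\langle\alpha,J_{b_1}\alpha\rangle+c_0\langle\beta,J_{b_1}\beta\rangle$. This gives \eqref{eq:D}, because $J_e^2\pm J_e\ge0$. As $Q(0)=\zeta(0)=\gamma$, equations \eqref{eq:Q} and \eqref{eq:zeta} keep $Q$ and $\zeta$ positive.

From $\bar\alpha\cdot Z=\beta\cdot Z=0$ and $e\cdot Z=2iQ$ we get
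\begin{equation}\label{eq:par}
2Q|e\cdot\alpha|\le|\alpha^\perp||Z^\perp|,\qquad2Q|e\cdot\beta|\le|\beta^\perp||Z^\perp| .
\end{equation}
Suppose $D_-\equiv0$. Then $Z^\perp=0$ and $(J_e^2-J_e)\alpha=0$. By \eqref{eq:e} and \eqref{eq:par}, $a_1$ is parallel to $e$ and $J_e\alpha=\alpha$. Hence $a_1\cdot\alpha=\alpha\cdot\alpha=0$. By \eqref{eq:taylor}, $X^TX$ is a scalar matrix plus $2t^4S+O(t^6)$. So $S$ is diagonal with $S_{22}=S_{33}$.
\end{proof}

\begin{lemma}\label{lem:growth}
Assume \eqref{eq:linear} and put $\mu=(1+q)/(2\sqrt q)$. A global solution with $\gamma>0$ satisfies the following for $t\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $\min(Q,\zeta)(t)\le\sup_{[t,\infty)}\mu$.
\item $Q\le C$, with $C$ depending only on the constants in \eqref{eq:linear}. Also $\zeta$ is bounded.
\item $\liminf_{t\to\infty}|w^\perp|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $'=t\,d/dt$. Since $|\alpha^\perp||\beta^\perp|\ge2Q$, equation \eqref{eq:Q} gives
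\begin{equation}\label{eq:Qlower}
\dot Q\ge(\dot V_2/V_2)(\zeta/\mu-1)Q .
\end{equation}
If (i) fails at some time, then $\min(Q,\zeta)$ never falls below its value at that time. From then on $\zeta>1$, $(\log Q)'\ge c\zeta$ and $(\log\zeta)'\ge cQ/\zeta-C$. For a large $l$ the function $F=\zeta Q^l$ satisfies $(\log F)'\ge c(Q/\zeta+\zeta)\ge cF^{1/(2l+1)}$. So $F$ blows up in finite time, a contradiction.

As $V_2Q$ increases, $Q\ge cQ(t)$ on $[t,2t]$. Then \eqref{eq:zeta} gives $\zeta(2t)\ge cQ(t)$. So (i) bounds $Q$, and \eqref{eq:zeta} bounds $\zeta$. Finally,
\[
(\log V_2Q\zeta)'+C\ge c\big(\zeta|w^\perp|^2/Q+Q/\zeta\big)\ge c|w^\perp| ,
\]
while $V_2Q\zeta$ grows at most polynomially. This proves (iii).
\end{proof}

\begin{theorem}\label{thm:sym}
For a structure of ALC type, every instanton on $\Pid$ with $\gamma\ne0$ is symmetric.
\end{theorem}

\begin{proof}
\emph{Step 1: a good scale.} The function $\hat\zeta=\zeta\exp(2\int_1^t\kappa)$ is increasing and polynomially bounded. In particular $\zeta\ge ct^{-C}$, and there are arbitrarily large $T$ with $\hat\zeta(9T)\le C\hat\zeta(T)$. Fix such a $T$. No constant below depends on it.

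On $[T,9T]$ we have $\zeta\asymp\zeta(T)$, and \eqref{eq:zeta} gives $\int_{8T}^{9T}Q\,dt/t\le C\zeta(T)$. Since $V_2Q$ increases, $Q(8T)\le C\zeta(T)$. Put $W=\kappa|Z^\perp|/\zeta$. Integrating \eqref{eq:Q} gives
\[
\int_T^{8T}\big(tW^2+t^{-1}|w^\perp|^2\big)dt\le C,\qquad\text{hence}\qquad\int_T^{8T}W|w^\perp|\,dt\le C .
\]

\emph{Step 2: the components along $e$.} By \eqref{eq:complex} and \eqref{eq:e},
\[
\tfrac d{dt}(e\cdot\alpha)=\Big(\frac1{A_1}-\frac{c_0}{V_2}\Big)e\cdot\alpha+O(W|w^\perp|),\quad
\tfrac d{dt}(e\cdot\beta)=-\Big(\frac1{A_1}+\frac{c_1}{V_2}\Big)e\cdot\beta+O(W|w^\perp|).
\]
Both brackets are at least $c$. By \eqref{eq:par} and $Q\ge c/V_2$, each of $[T,\frac32T]$ and $[\frac{15}2T,8T]$ contains a time with $|e\cdot\alpha|+|e\cdot\beta|\le T^C$. Integrate the first equation backwards from the later time, and the second forwards from the earlier one. This bounds $e\cdot\alpha$ and $e\cdot\beta$ by $C$ on $[2T,7T]$. Therefore
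\begin{equation}\label{eq:L2}
\int_{2T}^{7T}|w|^2dt\le CT .
\end{equation}

\emph{Step 3: exponential decay.} Since $|\dot a_1|\le Ct^{-2}(|a_1|+|w|^2)$, the function $\log(1+|a_1|)$ varies by $O(1/T)$ on $[2T,7T]$. So on this interval either $|a_1|\le\frac12$ throughout, or $|a_1|\ge\frac13$ throughout. In the first case let $\Pi$ be the identity of $\C^3$. In the second put $f=a_1/|a_1|$, and let $\Pi$ be the orthogonal projection onto $\ker J_f\oplus\ker(J_f+1)$. In both cases $\Pi$ commutes with $J_{a_1}$, and $1-J_{a_1}\ge\frac12$ on its image.

In the second case, the cross products of $f$ with $a_2\times a_3$, $b_2\times b_3$ and $Z_1$ are $O(|w||\Pi w|)$, because $f\times(u\times v)=(f\cdot v)u-(f\cdot u)v$. Also $Z_1\perp f$. The equation for $a_1$ and the constraint then give
\begin{equation}\label{eq:f}
|\dot f|\le Ct^{-2}|w||\Pi w|,\qquad|f\times b_1|\le Ct^{-1}|w||\Pi w| .
\end{equation}
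Recall that $b_1$ is bounded, and put $\varepsilon=t^{-1}+t^{-2}|w|^2$. In both cases \eqref{eq:complex} yields
\[
\tfrac d{dt}|\Pi\alpha|\ge\nu|\Pi\alpha|-C\varepsilon|\Pi w|,\qquad
\tfrac d{dt}|\Pi\beta|\le-\nu|\Pi\beta|+C\varepsilon|\Pi w|,
\]
where $\nu=1/(2\sup A_1)$. By \eqref{eq:L2}, the integral of $\varepsilon$ over any unit subinterval is $O(1/T)$. Also $|w|\le C$ at some times $t_1\in[2T,3T]$, $t_2\in[4T,5T]$ and $t_3\in[6T,7T]$. For $t\in[t_1,t_3]$ put $d(t)=\min(t-t_1,t_3-t)$. Then
\[
|\Pi w|(t)\le Ce^{-\nu d(t)}+C\int_{t_1}^{t_3}e^{-\nu|t-r|}\,\varepsilon(r)\,|\Pi w|(r)\,dr .
\]
Hence $m=\max e^{\nu d/2}|\Pi w|$ satisfies $m\le C+Cm/T$. It follows that $|\Pi w|(t_2)\le Ce^{-cT}$.

\emph{Step 4.} In the first case this contradicts $Q\ge c/V_2$ once $T$ is large. So we are in the second case. At $t_2$, \eqref{eq:f} and $\zeta\ge ct^{-C}$ show that the unit vector $e$ is exponentially close to $f$ or to $-f$. Moreover $(J_f-1)\beta$ is exponentially small. Thus $\min(D_+,D_-)(t_2)\to0$ as $T\to\infty$. Both $D_\pm$ vanish at $0$ and are nondecreasing, and $D_+>0$ for small $t>0$. Hence $D_-\equiv0$, and Lemma \ref{lem:mono} applies.
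\end{proof}

\subsection{$\SU(2)^2\times\U(1)$-invariant ODEs}
For $\theta(\gamma,\sigma)$ write $x=x_1$, $\xi=x_2=x_3$, $\eta=y_2=y_3$ and $\phi=V_1(x-1)$. Then $\zeta=y_1$ and $Q=\xi\eta$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:sym}
\begin{aligned}
\dot\phi&=2\kappa\phi+c_0(\eta^2-1)-c_1(\xi^2-1),\quad&V_2\dot\xi&=-\kappa\phi\xi-c_0(\xi-\zeta\eta),\\
\dot\zeta&=2\kappa(\xi\eta-\zeta),&V_2\dot\eta&=\kappa\phi\eta-c_1(\eta-\zeta\xi).
\end{aligned}
\end{equation}
If $\gamma>0$ then $\xi,\eta,\zeta>0$. If $\gamma=0$ then $\xi>0$ and $\eta=\zeta=0$. In both cases
\begin{equation}\label{eq:exp}
\dot\xi\ge\Big(\frac{1-x}{A_1}-\frac{c_0}{V_2}\Big)\xi,\qquad\dot\eta\ge\Big(\frac{x-1}{A_1}-\frac{c_1}{V_2}\Big)\eta .
\end{equation}

\begin{lemma}\label{lem:extend}
A solution of \eqref{eq:sym} with $\xi,\eta,\zeta>0$ continues as long as $\zeta$ is bounded.
\end{lemma}

\begin{proof}
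On a bounded interval away from $t=0$ we have $\zeta\ge c$ and $\int\kappa Q<\infty$. Since $\frac d{dt}(V_2Q)=\zeta(c_0\eta^2+c_1\xi^2)$, the first equation gives $|\phi|\le C(1+Q)$. So the linear system for $(\xi,\eta)$ has integrable coefficients. Hence $\xi$, $\eta$ and $\phi$ are bounded.
\end{proof}

Assume \eqref{H} for the rest of this section. Put
\[
N=q\eta^2-\xi^2,\qquad R=q\eta^2+\xi^2=\sqrt{N^2+4qQ^2},\qquad\lambda=\frac{\dot q}{2q}-\frac{\dot V_2}{V_2}.
\]
The terms containing $\zeta$ cancel in $\dot N$, and we obtain
\begin{equation}\label{eq:tri}
\begin{aligned}
\frac d{dt}\frac xh&=\frac{c_1}{V_1h}N,&\dot N&=\frac2{A_1}R(x-x_*)+\lambda N,\\
\frac d{dt}(V_2Q)&=c_1\zeta R,\qquad&\dot\zeta&=2\kappa(Q-\zeta).
\end{aligned}
\end{equation}
We have $N(0)=-1$. Let $t_N$ be the first zero of $N$, or the end of the interval of existence if there is none. At a first zero $\dot N\ge0$, so
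\begin{equation}\label{eq:tN}
N(t_N)=0\quad\Longrightarrow\quad x(t_N)\ge x_*(t_N)>1 .
\end{equation}

Inequalities between vectors are meant componentwise. Given two symmetric solutions, the second marked by tildes, put
\[
u=(x-\tilde x,\ N-\tilde N,\ \tilde Q-Q,\ \tilde\zeta-\zeta).
\]
If $\gamma=\tilde\gamma$, then \eqref{eq:taylor} gives
\begin{equation}\label{eq:start}
u=(\sigma-\tilde\sigma)\big(2,2,\tfrac45\gamma,\tfrac25\gamma\big)t^4+O(t^6),
\end{equation}
with $u_3\equiv u_4\equiv0$ if $\gamma=0$.

\begin{lemma}\label{lem:compare}
On an interval where $N+\tilde N<0$ and $\tilde x<x_*$, the following hold for $u$ and for $-u$.
\begin{enumerate}[label=(\roman*)]
\item The condition $u\ge0$ is preserved forwards in time. If also $\tilde\gamma>0$ and $u\ne0$, then $u>0$ at all later times.
\item The condition $(-u_1,u_2,-u_3,u_4)\ge0$ is preserved backwards in time.
\end{enumerate}
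\end{lemma}

\begin{proof}
We have $\tilde R-R=r_2u_2+r_3u_3$, where
\[
r_2=-\frac{N+\tilde N}{R+\tilde R}>0,\qquad r_3=\frac{4q(Q+\tilde Q)}{R+\tilde R}\in[0,2].
\]
Subtracting the two copies of \eqref{eq:tri} gives
\begin{equation}\label{eq:u}
\begin{aligned}
\frac d{dt}\frac{u_1}h&=\frac{c_1}{V_1h}u_2,&
\dot u_2&=\frac2{A_1}\big(Ru_1+(x_*-\tilde x)(r_2u_2+r_3u_3)\big)+\lambda u_2,\\
\dot u_4&=2\kappa(u_3-u_4),\quad&
\frac d{dt}(V_2u_3)&=c_1\tilde\zeta(r_2u_2+r_3u_3)+c_1Ru_4 .
\end{aligned}
\end{equation}
This linear system is tridiagonal. Its six entries next to the diagonal are nonnegative, and positive if $\tilde\gamma>0$. This proves (i). Reversing time and the signs of $u_1,u_3$ gives another system of the same kind, which proves (ii).
\end{proof}

For $0<t<t_N$ we may take the second solution to be the flat connection $\theta(1,0)$, which has $x=\xi=\eta=\zeta=1$. In this case we write $v$ for $u$:
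\[
v=(x-1,\ E,\ 1-Q,\ 1-\zeta),\qquad E=N+1-q .
\]
Call the solution \emph{positive} if $v>0$ at some time in $(0,t_N)$, \emph{negative} if $v<0$ at some such time, and \emph{neutral} otherwise. Either sign persists until $t_N$. So being positive and being negative are mutually exclusive, and both are open conditions on $(\gamma,\sigma)$. By \eqref{eq:start}, $\theta(1,\sigma)$ has the sign of $\sigma$. If $\gamma\ne1$, then $x-1$, $Q-1$ and $\zeta-1$ have the sign of $\gamma-1$ for small $t>0$.

\begin{lemma}\label{lem:exit}
Let $\gamma\ne1$, and suppose that $(x-1)(\zeta-1)$ has a first positive zero $t_1<t_N$. Then $v>0$ on $(t_1,t_N)$, or $v<0$ on $(t_1,t_N)$. If $\gamma<1$ and $x(t_1)=1$, then $Q(t_1)<1$.
\end{lemma}

\begin{proof}
Let $\gamma<1$. As $v_3(0)>0$, Lemma \ref{lem:compare}(ii) shows that $(-v_1,v_2,-v_3,v_4)\ge0$ never holds before $t_N$. At $t_1$ we have $v_1\le0\le v_4$. If $v_1=0$, then $\dot v_1\ge0$, so $v_2\ge0$ and hence $v_3>0$. If $v_4=0$, then $\dot v_4\le0$, so $v_3\le0$ and hence $v_2<0$. Now apply Lemma \ref{lem:compare}(i). For $\gamma>1$ argue with $-v$.
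\end{proof}

Together with \eqref{eq:tN}, this has two consequences for $\gamma\le1$. A solution that is not positive has $x\le1$ and $N<0$ wherever it exists. A neutral solution also has $\zeta\le1$.

\subsection{Existence on $\Pid$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: ordering.} Let $\gamma,\tilde\gamma\in[0,1]$, and suppose that $u(t_0)\ge0$ at some $t_0\in(0,t_{\tilde N})$. We claim that if the first solution is not positive, then neither is the second.

Indeed, as long as $u\ge0$ we have
\[
\tilde x\le x\le1,\qquad\tilde N\le N<0,\qquad0\le Q\le\tilde Q,\qquad0\le\zeta\le\tilde\zeta .
\]
So the hypotheses of Lemma \ref{lem:compare} continue to hold, and the first solution exists as long as the second. Thus $\tilde x\le1$ from $t_0$ on, which proves the claim. By \eqref{eq:start}, for fixed $\gamma$ the positive solutions are those with $\sigma>\sigma_*(\gamma)$, for some $\sigma_*(\gamma)\in[-\infty,\infty]$. We know that $\sigma_*(1)=0$.

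\emph{Step 2: $\sigma_*$ is finite.} Apply Proposition \ref{prop:local}(iii), noting that $q\to0$ under the rescaling. For $\sigma=\frac16$ the limit has $x=r\coth r>1$ and $\xi=r/\sinh r$. So $\theta(\gamma,\sigma)$ is positive for large $\sigma$.

For $\sigma=-\frac16$ the limit has $x=r\cot r$ and $\xi=r/\sin r$, together with $(rQ)'=\zeta\xi^2$ and $(r^2\zeta)'=2rQ$. If $\gamma>0$, then $Q\ge c/(\pi-r)$ near $r=\pi$, and so $\zeta\to\infty$. Hence $v<0$ near $r=\pi$, and $\theta(\gamma,\sigma)$ is negative for $\sigma\ll0$. If $\gamma=0$, then $N=-\xi^2$ and $x/h$ decreases, so a positive solution has $x>0$ everywhere. This fails for $\sigma\ll0$.

\emph{Step 3: $\sigma_*$ is continuous.} Upper semicontinuity follows from openness. Fix $\gamma$ and $\tilde\sigma<\sigma_*(\gamma)$, and compare $\theta(\gamma,\sigma_*(\gamma))$ with $\theta(\tilde\gamma,\tilde\sigma)$. By \eqref{eq:start} and continuous dependence, there is a small $t_0$ such that $u(t_0)\ge0$ for all $\tilde\gamma$ near $\gamma$. (If $\gamma=0$, then $u_3,u_4\ge0$ automatically.) By Step 1, $\sigma_*(\tilde\gamma)\ge\tilde\sigma$.

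\emph{Step 4: global existence.} By openness $\theta(\gamma,\sigma_*(\gamma))$ is neutral. If $\gamma>0$ it is global by Lemma \ref{lem:extend}. If $\gamma=0$ it is a limit of positive solutions, so $x\ge0$. Then $x/h$ and $\xi/h_2$ are nonnegative and nonincreasing, so it is again global.
\end{proof}

\subsection{Classification for the holonomy $G_2$ metrics}

\begin{lemma}\label{lem:escape}
Consider a $\mathbb{B}_7$ metric, possibly Bryant--Salamon. Suppose that $v>0$ or $v<0$ at some $t_1<t_N$, or that $t_1=t_N$ is a zero of $N$. Then $|x-1|/h$ is positive and increasing from $t_1$ on.
\end{lemma}

\begin{proof}
We have $\frac d{dt}\frac{x-1}h=\frac{c_1}{V_1h}E$, so the claim is clear up to $t_N$. Suppose $N(t_N)=0$. By Lemma \ref{lem:B7}, $\frac d{dt}\frac{x-x_*}h\ge\frac{c_1}{V_1h}N$. With the equation for $N$ and \eqref{eq:tN}, this shows that $x\ge x_*$ and $N\ge0$ persist after $t_N$. Hence $E>0$ there.
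\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Condition \eqref{H} holds by Lemma \ref{lem:B7}. For $t\geq1$ we have $h\asymp1$, $c_1/V_1\asymp t^{-2}$, $x_*-1=O(t^{-2})$ and $\lambda=O(1/t)$.

An instanton with $\gamma>0$ is symmetric by Theorem \ref{thm:sym}. By \eqref{eq:exp} and Lemma \ref{lem:growth}(iii),
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\,t|x-1|<\infty .
\end{equation}
By Lemma \ref{lem:escape} it is therefore neutral, and $N<0$ everywhere.

\emph{Step 1: there is none with $\gamma>1$.} Suppose otherwise. By Lemma \ref{lem:exit}, $x>1$ and $\zeta>1$ for all $t>0$. By \eqref{eq:Qlower}, $\dot Q\ge-C(1-q)^2Q/t$, and $(1-q)^2/t$ is integrable at infinity. So $Q$ has a limit, and $\zeta$ has the same limit. By Lemma \ref{lem:growth}(i) this limit is $1$.

By \eqref{eq:liminf}, $E<0$ at arbitrarily late times. At such times $Q>1$, since otherwise Lemma \ref{lem:compare}(ii), applied to $-v$, would give $Q(0)\le1$. So there are arbitrarily large $t_0$ with
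\[
m:=Q(t_0)-1=\max_{t\ge t_0}(Q-1)>0 .
\]

We claim that $E\le Cm/t$ for $t\ge t_0$, with $C$ independent of $t_0$. Let $t_1\ge t_0$ have $E(t_1)>0$, and let $t_2$ be the next zero of $E$. On $[t_1,t_2]$, \eqref{eq:u} gives
\[
\dot E=\frac2{A_1}\big(R(x-1)-(x_*-1)(R-1-q)\big)+\lambda E,\qquad R-1-q\le2m .
\]
Since $\dot E(t_2)\le0$, we get $R(t_2)>1$ and $x(t_2)-1\le Cmt_1^{-2}$. As $x(t_1)>1$, the first equation of \eqref{eq:u} gives $\int_{t_1}^{t_2}Et^{-2}dt\le Cmt_1^{-2}$. Hence $E(t_3)\le Cm/t_1$ for some $t_3\in[t_1,\min(t_2,2t_1)]$. On $[t_1,t_3]$ we have $\dot E\ge-CE/t-Cmt^{-2}$, and the claim follows.

By Cauchy--Schwarz, $(1+q)R\ge4qQ-(1-q)N$. With $\zeta>1$ and \eqref{eq:tri}, this gives for $t\ge t_0$
\[
\dot Q\ge-\frac{c_1}{V_2}\,\frac{(1-q)E+(1-q)^2(Q-1)}{1+q}\ge-Cm\Big(\frac1{t^2}+\frac{(1-q)^2}t\Big).
\]
For large $t_0$, integration gives $\lim Q\ge1+m/2$, a contradiction.

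\emph{Step 2: $0\le\gamma\le1$.} Suppose that $\theta(\gamma,\tilde\sigma)$ is global with $\tilde\sigma<\sigma_*(\gamma)$, and compare it with $\theta(\gamma,\sigma_*(\gamma))$. Neither is positive, so $u\ge0$ everywhere and $u_1/h$ is positive and nondecreasing. Thus $\tilde x\le1-c$ for large $t$, and $\tilde\xi$ grows exponentially by \eqref{eq:exp}.

For $\gamma>0$ this contradicts \eqref{eq:liminf}, so $\theta(\gamma,\sigma_*(\gamma))$ is the only instanton with that $\gamma$. For $\gamma=0$ it excludes bounded curvature. Indeed $|\dot a_i|\le CA_i|F_\theta|$, so bounded curvature forces the $a_i$ to grow at most polynomially.

\emph{Step 3: solutions with $Y=0$, on either bundle.} By \eqref{eq:main} and \eqref{eq:complex}, $\alpha\cdot\alpha/h_2^2$ and $a_1\cdot\alpha/(h_1h_2)$ are constant. As $h_2$ grows exponentially, both vanish if the curvature is bounded. Then the $a_i$ are orthogonal and $|a_2|=|a_3|$. By Proposition \ref{prop:local} the solution is symmetric, after a constant gauge transformation in the case of $P_1$.

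\emph{Step 4: curvature decay.} Up to constant factors, the orthonormal components of $F_\theta$ along the orbits are
\[
\frac{x-\xi^2}{A_2^2},\quad\frac{x-\eta^2}{B_2^2},\quad\frac{(1-x)\xi}{A_1A_2},\quad\frac{(1-x)\eta}{A_1B_2},\quad\frac{\xi-\zeta\eta}{B_1B_2},\quad\frac{\eta-\zeta\xi}{A_2B_1},\quad\frac{\zeta-\xi\eta}{A_2B_2}.
\]
By the instanton equation, the other components are constant linear combinations of these.

Consider $\theta(\gamma,\sigma_*(\gamma))$ with $0<\gamma\le1$, for $t\ge1$. We have $\zeta\le1$ and $\sqrt q\,\eta^2\le Q\le C$. So $g=t(1-x)\ge0$ satisfies $t\dot g\ge g+c\xi^2-C$. By \eqref{eq:liminf} this forces $g\le C$, and then $\int_t^{2t}\xi^2\le Ct$. Since $t\dot\xi\ge-C\xi$, we get $\xi\le C$. These bounds are uniform in $\gamma$, so by continuity they also hold for $\gamma=0$. They give $|F_\theta|=O(t^{-2})$.

Finally, $\theta(0,\sigma)$ with $\sigma>\sigma_*(0)$ is positive. So $x/h$ and $\xi/h_2$ are positive and decreasing, the solution is global, and $x$ is bounded. By Lemma \ref{lem:escape}, $x\ge1+c$ for large $t$. Hence $\xi$ decays exponentially, and again $|F_\theta|=O(t^{-2})$.
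\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
The equations are now invariant under $(X,Y)\mapsto(O_1XO_2,O_1YO_2)$ for $O_1,O_2\in\mathrm{SO}(3)$. Here $O_1$ is a gauge transformation and $O_2$ comes from the third $\SU(2)$. So we may assume that $S$, or the matrix $n(0)$, is diagonal.

Let $\gamma>0$ and $S\ne0$, say $S_{22}>S_{33}$. By \eqref{eq:taylor}, all factors of $D_\pm=V_2(x_2\pm x_3)(y_3\pm y_2)$ are positive for small $t$. By \eqref{eq:D} they stay positive, so $x_2y_3>x_3y_2$. Now
\[
V_2\tfrac d{dt}(x_2^2-x_3^2)=2(c_2-c_0)(x_2^2-x_3^2)+2c_0\zeta(x_2y_3-x_3y_2).
\]
A global solution would thus have $x_2\ge ch\asymp t^2$, contrary to Lemma \ref{lem:growth}(iii). So $S=0$. Since $\mathcal I=\infty$, the proof of Theorem \ref{thm:A} shows that $\zeta$ is unbounded if $\gamma>1$, and Lemma \ref{lem:growth}(ii) excludes this. The solutions with $\gamma\le1$ are global by Theorem \ref{thm:A}.

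If $Y=0$, put $s=\int_0^th/A_1=2(B_1^2-B_0^2)$ and $x_i=hn_i$. We obtain the Euler top $dn_i/ds=-n_jn_k$ on $(0,\infty)$. The product $F=n_1n_2n_3$ satisfies $dF/ds=-\sum n_j^2n_k^2\le-3|F|^{4/3}$, so $F\ge0$ on a global solution. If $F$ vanishes somewhere, then two of the $n_i$ vanish there, so $n$ is constant and the connection is abelian.

Otherwise all $n_i$ are positive after a gauge transformation. They decrease to an equilibrium, say $(k,0,0)$. As the $n_i^2-n_j^2$ are constant, we get
\begin{equation}\label{eq:top}
x_1=4A_1^2\,k\coth k(s+d),\qquad x_2=x_3=\frac{4A_1^2\,k}{\sinh k(s+d)},\qquad y_i=0,
\end{equation}
with $k,d\ge0$, where $k=0$ is understood as a limit. These solutions are global. They are smooth on $P_1$ if $d>0$ and on $\Pid$ if $d=0$.
\end{proof}

\begin{remark}
For $k=0$, \eqref{eq:top} gives the instantons of Clarke and of Lotay--Oliveira. For $k>0$ the curvature is bounded but does not decay. These solutions are irreducible and $\SU(2)^2\times\U(1)$-invariant but not $\SU(2)^3$-invariant. So the classification of such instantons on $P_1$ in \cite{LO18} should be read with a decay hypothesis.
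\end{remark}

\section{$\SU(2)^2$-invariant structures}\label{sec:general}

\subsection{Existence on $P_1$ and $\Pid$}

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Take diagonal solutions with $Y=0$ and $x_i=h_in_i$, so that $\dot n_i=-p_in_jn_k$. The three regions $\{n_i<0<n_j,n_k\}$ are open, disjoint and forward-invariant. Let $U_i$ be the set of parameters whose solution enters the $i$-th region. The $U_i$ are open and disjoint.

Suppose that all $n_i$ are positive for small $t$. Two of them cannot vanish at the same time, since such a point is an equilibrium. If just one vanishes, the solution enters one of the regions. So for parameters outside $\bigcup U_i$ the $n_i$ stay positive and decrease, and the solution is global. It is irreducible by the remarks after Proposition \ref{prop:local}.

On $P_1$ take $n(0)\in(0,\infty)^3$ as the parameter. The set $U_i$ contains all parameters close to a given point with $n_i=0<n_j,n_k$.

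On $\Pid$ take $\gamma=0$, and let $S$ range over the plane of traceless diagonal matrices. Suppose $S_{ii}<S_{jj},S_{kk}$. In \eqref{eq:model} the functions $n_l=x_l/r$ solve the Euler top, with $n_l^2-n_i^2=2(S_{ll}-S_{ii})$. So $n_j,n_k\ge c$, and $n_i$ crosses zero. By Proposition \ref{prop:local}(iii), large multiples of $S$ lie in $U_i$.

In both cases all three $U_i$ are nonempty, so the complement of their union disconnects the parameter space. A set that disconnects a connected $d$-manifold has dimension at least $d-1$ \cite[Chapter IV]{HW41}.
\end{proof}

\subsection{A structure without the arc}
We start from the Bryant--Salamon structure on $[0,t_0]$, where $t_0$ is defined by $V_1=V_2=1$. Let $\Gamma=[\delta,1-\delta]$.

\begin{lemma}\label{lem:compact}
Consider the $(\gamma,\sigma)\in\Gamma\times\R$ for which $\theta(\gamma,\sigma)$ exists on $[0,t_0]$.
\begin{enumerate}[label=(\roman*)]
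\item For each $C_1$, those with $Q(t_0)\le C_1$ form a compact set.
\item There is $\epsilon>0$ such that $x(t_0)=1$ implies $\epsilon\le Q(t_0)\le1-\epsilon$ and $\eta(t_0)\ge\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set is closed by Lemma \ref{lem:extend}, since $V_2Q$ increases and a bound on $Q$ bounds $\zeta$. Suppose that it contains a sequence with $|\sigma|\to\infty$ and $\gamma$ convergent. We use the limits in Step 2 of the proof of Theorem \ref{thm:B}, and Lemma \ref{lem:exit}. They give times $t_\sigma\asymp|\sigma|^{-1/4}$, with $t_\sigma<t_N$, at which $v>0$ or $v<0$, and at which $|x-1|,\xi,\eta,\zeta\ge c$.

By Lemma \ref{lem:escape}, $|x-1|\ge c|\sigma|^{1/2}t^2$ on $[t_\sigma,t_0]$. So on $[t_0/2,t_0]$, \eqref{eq:exp} gives $\max(\xi,\eta)\ge|\sigma|^{-C}\exp(c|\sigma|^{1/2})$, while \eqref{eq:zeta} gives $\zeta\ge|\sigma|^{-C}$. Then $Q(t_0)\to\infty$ by \eqref{eq:tri}, a contradiction.

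(ii) Let $x(t_0)=1$. By Lemmas \ref{lem:exit} and \ref{lem:escape}, $t_0<t_N$ and $t_0$ is the first positive zero of $(x-1)(\zeta-1)$. Hence $Q(t_0)<1$. By (i) these parameters form a compact set, and the bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
\emph{Step 1: free data.} The system \eqref{eq:sym} and the coclosed equations
\[
\dot V_1=2\kappa V_1+c_0-c_1,\qquad\dot V_2=c_0+c_1
\]
keep their form in any parameter $\tau$, if $c_0,c_1,\kappa$ transform as coefficients of 1-forms. Conversely, take smooth positive functions $c_0,c_1,\kappa$ of $\tau$ that agree with the Bryant--Salamon ones for $\tau\le t_0$, and suppose that $V_1$ stays positive. Define $t$ by $dt=(c_0c_1\kappa^2V_1/V_2^2)^{1/4}d\tau$. In the parameter $t$, the formulae
\[
A_2B_2=\sqrt{V_1},\qquad A_2/B_2=\sqrt{c_0/c_1},\qquad A_1=V_2/(\kappa V_1),\qquad B_1=\kappa\sqrt{V_1}
\]
define a structure with these data, provided that $t\to\infty$.

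We first use degenerate data, in five consecutive stages after $t_0$:
\[
\begin{array}{c|ccccc}
\text{stage}&1&2&3&4&5\\\hline
(c_0,c_1,\kappa)&(0,0,1)&(1,0,0)&(0,1,0)&(1,0,0)&(\frac32V_2,\frac32V_2,2)\\
\text{length in }\tau&\frac12\log\Lambda&1&T&T&\infty
\end{array}
\]
Here $\Lambda>T>1$, so $V_1$ stays positive. In stage 5, $V_1$ and $V_2$ are multiples of $e^{4\tau}$ and $e^{3\tau}$. Up to a shift of $t$, this gives $A_2=B_2=t/\sqrt3$, $B_1=2t/3$ and $A_1$ constant, which is an end of ALC type.

Lemma \ref{lem:extend} and its proof remain valid for these data. If stage 5 begins at $\tau_4$, the proof of Lemma \ref{lem:growth} applies there with $e^{\tau-\tau_4}$ in place of $t$. So a global solution with $\gamma>0$ has $Q\le C_0$ in stage 5, with $C_0$ an absolute constant. Consequently
\begin{equation}\label{eq:apriori}
V_2Q\le C_1:=(2T+2)C_0\qquad\text{for }\tau\le\tau_4 .
\end{equation}

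In stage 5 the functions $\Phi=\phi/V_2$ and $G=\eta^2-\xi^2$ satisfy
\[
\Phi_\tau=\Phi+\tfrac32G,\qquad G_\tau=4\Phi(\xi^2+\eta^2)-3G .
\]
If both are negative at $\tau_4$, they stay negative. On a global solution we would then have $\Phi\to-\infty$ and $\xi\to\infty$, contrary to Lemma \ref{lem:growth}(iii). Thus
\begin{equation}\label{eq:dead}
\text{no global solution with $\gamma>0$ has $\phi<0$ and $\eta<\xi$ at $\tau_4$.}
\end{equation}

\emph{Step 2: the choice of $T$.} Let a subscript $l$ denote the value at the end of stage $l$, and a subscript $0$ the value at $t_0$. Stage 1 gives
\begin{equation}\label{eq:stage1}
\phi_1=\Lambda\phi_0,\quad2\log\frac{\eta_1}{\eta_0}=\phi_1-\phi_0,\quad\xi_1\eta_1=Q_0,\quad\zeta_1=Q_0+\frac{\zeta_0-Q_0}\Lambda .
\end{equation}
In stages 2--4, $\zeta=\zeta_1$ is constant. With $m=\xi_2=(\xi_1+\zeta\eta_1)/2$ we find
\[
\eta_4=\frac{2\eta_1+T\zeta m}{T+2},\quad\xi_4=\frac{(T+2)m+T\zeta\eta_4}{2T+2},\quad\phi_4=\phi_1+\eta_1^2-1+T(\eta_4^2-m^2).
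\]
With $\epsilon$ from Lemma \ref{lem:compact}, suppose that
\begin{equation}\label{eq:hyp}
\zeta_1=\xi_1\eta_1\in[\epsilon,1-\epsilon],\qquad\phi_1\le2\log(\eta_1/\epsilon).
\end{equation}
Then $m\ge\epsilon$ and $\eta_1\le2m/\epsilon$. So, with constants depending only on $\epsilon$,
\[
\frac{\xi_4-\eta_4}m=\frac{(1-\zeta)^2}2+O(1/T),\qquad\frac{\phi_4}{m^2}\le-T(1-\zeta^2)+C .
\]
Fix $T$ so large that \eqref{eq:hyp} implies $\phi_4<0$ and $\eta_4<\xi_4$.

\emph{Step 3: the choice of $\Lambda$.} Suppose that for a sequence $\Lambda\to\infty$ there are global symmetric solutions with $\gamma\in\Gamma$. By \eqref{eq:apriori} and Lemma \ref{lem:compact}(i), we may assume that their parameters converge, and hence so do their values at $t_0$. Then $\zeta_1$ has a positive limit.

In stages 2 and 3 the function $V_2Q$ increases by $\zeta_1\eta_1^2$ and by $T\zeta_1m^2$. So \eqref{eq:apriori} bounds $\xi_1$ and $\eta_1$ above. As their product is $Q_0$, they are also bounded below. By \eqref{eq:stage1}, $(\Lambda-1)\phi_0$ is bounded, so $\phi_0\to0$.

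By Lemma \ref{lem:compact}(ii), a subsequence of the values at the end of stage 1 converges to a point satisfying \eqref{eq:hyp}. Then $\phi_4<0$ and $\eta_4<\xi_4$ for large $\Lambda$, contradicting \eqref{eq:dead}. So we can fix $\Lambda$ such that no symmetric solution with $\gamma\in\Gamma$ is global.

\emph{Step 4: smoothing.} Approximate these data in $L^1$ by smooth positive data that agree with them outside $[t_0,\tau_4]$, are uniformly bounded on that interval, and have the same integral of $c_0+c_1$ over it. For close approximations $V_1>0$, so they define structures of ALC type.

Suppose that every structure in such a sequence has a global symmetric solution with $\gamma\in\Gamma$. These solutions satisfy \eqref{eq:apriori}, and $Q\le C_0$ after $\tau_4$. So a subsequence of their parameters converges. By continuous dependence, the solution for the degenerate data with the limiting parameters obeys the same bounds wherever it exists. By Lemma \ref{lem:extend} it is global, contradicting Step 3.

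Hence some structure of ALC type has no symmetric instanton on $\Pid$ with $|\gamma|\in\Gamma$. By Theorem \ref{thm:sym} it has no instanton at all on $\Pid$ with $|\gamma|\in\Gamma$.
\end{proof}

\end{document}
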